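# A short proof of the existence and growth theorems for Brownian motion in an inverse-square Poisson potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson and dos Santos proved existence, up to and including the critical coupling, and large-time asymptotics for the parabolic Anderson model with an attenuated or renormalized inverse-square Poisson potential. We give a short proof of all their main theorems. One explicit supermartingale replaces their resolvent estimates, multipolar Hardy inequality and excursion expansion. It leads to a two-sided pathwise bound on the total mass in terms of one monotone function of the Poisson cloud, and all the asymptotic laws follow from that bound.

## 1. Introduction

### Setting

Let $d\ge3$. Let $\omega$ be a Poisson process of unit intensity on $\mathbb R^d$, with law $\mathbf P$ and set of points $\mathcal P$. Let $W$ be an independent Brownian motion, with expectation $\mathbb E_x$ when started at $x$ and transition density $p_t$. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $\tau_R$ for the exit time of $W$ from $B_R$. Fix
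$$\beta=\frac{d-2}2,\qquad h=\frac{\beta^2}2=\frac{(d-2)^2}8,\qquad 0<\theta\le \frac h2,\qquad k=\Big\lfloor \frac h\theta\Big\rfloor .$$
Thus $k\ge2$ and $k\theta\le h<(k+1)\theta$. Put
$$\gamma=\frac{k+1}{k-1},\qquad \kappa=\frac2{d(k-1)}.$$
The letters $c,C$ denote positive constants that depend only on $d,\theta$ and may change from line to line.

A measurable kernel $K$ is *attenuated* if
$$y\mapsto 1\wedge\sup_{|x|\le1}|K(x-y)|\quad\text{is integrable}\tag{K1}$$
and
$$\limsup_{a\downarrow0}\ \max\Big\{a^2\sup_{|x|>a}|K(x)|,\ \sup_{0<|x|\le a}\big|K(x)-|x|^{-2}\big|\Big\}<\infty.\tag{K2}$$
Its potential is $V^K(x)=\sum_{y\in\mathcal P}K(x-y)$, for $x\notin\mathcal P$. The basic example is
$$U_a(x)=\sum_{y\in\mathcal P\cap B(x,a)}|x-y|^{-2}.$$
For $d=3$, the *renormalized* potential of Chen and Kulik [5] is the compensated Poisson integral
$$\overline V(x)=\int|x-y|^{-2}\,[\omega(dy)-dy].$$
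We use its version that is continuous off $\mathcal P$, constructed in the proof of Lemma 6.

Call $V$ *admissible* if it is $V^K$ or $|V^K|$ for an attenuated $K$, or if $d=3$ and it is $\overline V$ or $|\overline V|$. Set
$$v(t,x)=\mathbb E_x\,e^{\theta\int_0^t|V(W_s)|ds},\qquad Z_V(t)=\mathbb E_0\,e^{\theta\int_0^tV(W_s)ds}.$$

### The theorem and its history

The following statement collects Theorems 1.2–1.10 of [11].

**Theorem 1 (Nelson and dos Santos).** *Let $V$ be admissible.*

**(a)** *Almost surely, for all $t\ge0$, the function $v(t,\cdot)$ is finite on $\mathbb R^d\setminus\mathcal P$ and locally integrable.*

**(b)** *Almost surely, for every bounded measurable $u_0$, the function*
$$u(t,x)=\mathbb E_x\big[u_0(W_t)\,e^{\theta\int_0^tV(W_s)ds}\big]$$
*is well defined for $x\notin\mathcal P$ and locally integrable in $x$. It is a mild solution of $\partial_tu=\frac12\Delta u+\theta Vu$, $u(0,\cdot)=u_0$. That is, for $t>0$ and $x\notin\mathcal P$,*
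$$u(t,x)=(p_t*u_0)(x)+\theta\int_0^t\!\!\int p_s(x-y)V(y)u(t-s,y)\,dy\,ds,\tag{1}$$
*and the integral converges absolutely.*

**(c)** *The variables $Y(t)=t^{-\gamma}\log Z_V(t)$ are tight in $(0,\infty)$ as $t\to\infty$. That is, if $g(t)\to\infty$, then $g(t)Y(t)\to\infty$ and $Y(t)/g(t)\to0$ in probability.*

**(d)** *If $\ell:(0,\infty)\to(1,\infty)$ is slowly varying, then almost surely*
$$\limsup_{t\to\infty}\ell(t)^{-\kappa}\,Y(t)=\begin{cases}0&\text{if }\int_1^\infty\frac{dt}{t\ell(t)}<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}$$

**(e)** *Almost surely, $c\le\liminf_{t\to\infty}(\log\log t)^{\kappa}\,Y(t)\le C$.*

**(f)** *If $V'$ is also admissible, then $\log Z_V(t)/\log Z_{V'}(t)\to1$ almost surely.*

For $\overline V$, Chen and Rosiński [6] proved that $Z_{\overline V}(t)$ is finite when $\theta<1/16$ and infinite when $\theta>1/16$. They also obtained (d) for $\theta<1/16$. They use Hölder's inequality to separate the reward $e^{\theta\int V}$ from the cost of travelling far. This increases $\theta$, so it fails at the critical value.

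Nelson and dos Santos [11] reached the critical value and proved Theorem 1. Their proof is the only previous one I know. It combines resolvent and semigroup estimates around clusters of Poisson points, a refinement of the multipolar Hardy inequality of [2], and an inductive expansion over Brownian excursions between clusters. Parts (c), (d) and (e) then each require their own choice of scales and their own upper and lower estimates.

### What is new

The main new step is Lemma 3. It controls the reward and the cost of travel together, with no loss in $\theta$, by one application of Itô's formula. The proof uses no spectral theory, Hardy inequality or excursion decomposition.

The second new step is a reduction to one geometric quantity. Let $\delta(x)$ be the distance from $x$ to its $(k+1)$-st nearest Poisson point. The function $\delta$ is positive and continuous, and $\delta(x)<r$ exactly when $\omega(B(x,r))>k$. Define the nonincreasing function
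$$\rho(t)=\inf\{\delta(x):\ |x|\,\delta(x)<t\}.$$
Informally, a cluster of size $\delta$ at $x$ gives a logarithmic reward of order $t/\delta^2$ and costs about $|x|^2/t$ to reach. So $\rho(t)$ is the size of the smallest cluster worth visiting. Finally, put
$$\Phi(x)=1\vee\operatorname{dist}(x,\mathcal P)^{-\beta}.$$

**Theorem 2.** *Let $V$ be admissible. The following hold almost surely.*

**(i)** *For every $t$, the ratio $v(t,\cdot)/\Phi$ is bounded on bounded subsets of $\mathbb R^d\setminus\mathcal P$.*

**(ii)** *For every $\varepsilon>0$, $\ \log Z_V(t)-\log Z_{U_1}(t)=O(t^{1+\varepsilon})$ as $t\to\infty$.*

**(iii)** *For all large $t$,*
$$\frac{ct}{\rho(ct)^2}\ \le\ \log Z_V(t)\ \le\ \frac{Ct}{\rho(Ct)^2}.$$

### Tools and credit

We use no result from [6] or [11]. Besides basic stochastic calculus and the Borel–Cantelli lemmas, we use three textbook facts.

* **Harris's inequality** [10, Chapter 20]. If $E_1,E_2,\dots$ are events of a Poisson process that are preserved by deleting points, then $\mathbf P(\bigcap E_i)\ge\prod\mathbf P(E_i)$.
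* **Kolmogorov's criterion** [12, Theorem I.2.1]. If $p>d$ and a random field satisfies $\|H(x)-H(x')\|_{L^p}\le A|x-x'|$, then it has a continuous version with $\sup_{B_1}|H-H(0)|\in L^p$.
* **Uniform convergence** [1, Theorem 1.2.1]. If $\ell$ is slowly varying, then $\ell(\lambda t)/\ell(t)\to1$ uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

Several ideas are borrowed. The role of $(k+1)$-point clusters, the truncation of the potential, the dyadic shells and the use of positive correlation come from [6, 11]. Positive supersolutions are a classical tool for Hardy potentials; see the survey [3]. Sums and products of one-pole functions are used for multipolar potentials in [8] and [4], respectively. Our exponential tilt is a probabilistic form of Davies's method [7]. The oscillating function in Section 6 is the classical one describing the "fall to the centre" [9, §35].

## 2. The supermartingale

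In this section $\mathcal P$ may be any locally finite set.

**Lemma 3.** *There is $C_0=C_0(d)$ with the following property. Let $0<a\le1$, and suppose that every ball $B(z,a)$ with $z\in B_R$ contains at most $k$ points of $\mathcal P$. Then for all $x\in B_R\setminus\mathcal P$, all $t\ge0$, all stopping times $\sigma$ and all vectors $w$ with $|w|\le1$,*
$$\mathbb E_x\Big[\exp\Big(\theta\int_0^tU_a(W_s)\,ds+\frac{w\cdot(W_{\sigma\wedge t}-x)}a\Big);\ t<\tau_R\Big]\le\Phi(x)\,e^{C_0t/a^2}.$$

*Proof.* Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. For $z\neq0$ put
$$f(z)=\beta\,\chi(|z|)\Big(\log\frac1{|z|}-2|z|\Big).$$
Then $0\le f(z)\le\beta\log(1\vee|z|^{-1})$. For $0<|z|<\frac14$, differentiation and $d-1=2\beta+1$ give
$$\tfrac12\Delta f+\tfrac12|\nabla f|^2=-\frac h{|z|^2}-\frac\beta{|z|}+2\beta^2,\qquad|\nabla f|=\frac\beta{|z|}+2\beta .$$
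Hence the function
$$Q(z)=\tfrac12\Delta f(z)+\tfrac12|\nabla f(z)|^2+|\nabla f(z)|+\frac h{|z|^2}$$
equals $2\beta^2+2\beta>0$ near the origin. (The term $-2|z|$ in $f$ is there to cancel the singularity of $|\nabla f|$.) So $C_0=\frac12+\sup_{0<|z|<1}Q(z)$ is finite.

Define
$$F(z)=\frac1k\sum_{y\in\mathcal P}f\Big(\frac{z-y}a\Big)\ge0 .$$
Fix $z\in B_R\setminus\mathcal P$ and write $z_y=(z-y)/a$. Only the points $y\in B(z,a)$ contribute to $F$ and its derivatives at $z$, and there are at most $k$ of them. In particular $e^{F(z)}\le\Phi(z)$. With sums taken over these points, the Cauchy–Schwarz inequality gives
$$a^2|\nabla F(z)|^2\le\frac1k\sum_y|\nabla f(z_y)|^2.$$
Since $\theta\le h/k$, it follows that for every vector $b$ with $|b|\le1/a$,
$$\tfrac12\Delta F(z)+\tfrac12|\nabla F(z)+b|^2+\theta U_a(z)\le\frac1{a^2}\Big(\frac12+\frac1k\sum_yQ(z_y)\Big)\le\frac{C_0}{a^2}.\tag{2}$$

Let $b_s=a^{-1}w\,\mathbf 1_{\{s\le\sigma\}}$ and
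$$X_t=F(W_t)+\int_0^tb_s\cdot dW_s+\int_0^t\Big(\theta U_a(W_s)-\frac{C_0}{a^2}\Big)ds .$$
Almost surely $W$ never hits $\mathcal P$, so Itô's formula applies. By (2), $e^{X_{t\wedge\tau_R}}$ has nonpositive drift. It is therefore a nonnegative local supermartingale, and
$$\mathbb E_x[e^{X_t};\,t<\tau_R]\le e^{F(x)}\le\Phi(x).$$
Dropping $F(W_t)\ge0$ from $X_t$ proves the lemma. ∎

## 3. Poisson clusters

Let $0<r\le1$, $R\ge4$ and $m\in\{k,k+1\}$. Consider the events
$$A_m(R,r)=\{\omega(B(x,r))>m\text{ for some }x\in B_R\},$$
$$A^*(R,r)=\{\omega(B(x,r))>k\text{ for some ball }B(x,r)\subset B_R\setminus B_{R/2}\}.$$

**Lemma 4.** *We have*
$$\mathbf P(A_m(R,r))\le1-e^{-CR^dr^{dm}}\le CR^dr^{dm},\qquad \mathbf P(A^*(R,r))\ge1-e^{-cR^dr^{dk}}.$$

*Proof.* Cover $B_R$ by at most $C(R/r)^d$ balls of radius $r$, and double their radii. On $A_m(R,r)$, one of the doubled balls contains more than $m$ points. Each does so with probability
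$$q\le\min\{|B_{2r}|^{m+1},\,1-e^{-|B_2|}\},$$
so $1-q\ge e^{-Cr^{d(m+1)}}$. Harris's inequality gives the first bound.

The annulus $B_R\setminus B_{R/2}$ contains at least $c(R/r)^d$ disjoint balls of radius $r$. Independently, each contains more than $k$ points with probability at least $cr^{d(k+1)}$. This gives the second bound. ∎

Normalize $\rho$ by setting $\xi(t)=t^d\rho(t)^{d(k-1)}$, so that
$$t/\rho(t)^2=t^\gamma\,\xi(t)^{-\kappa}.\tag{3}$$

**Proposition 5.**

**(i)** *For $t\ge4$ and $0<s\le t^d$, we have $e^{-Cs}\le\mathbf P(\xi(t)\ge s)\le e^{-cs}$. In particular, $\rho$ is almost surely positive everywhere.*

**(ii)** *Let $\ell>1$ be slowly varying. Almost surely, $\liminf_{t\to\infty}\ell(t)\xi(t)$ equals $\infty$ if $\int_1^\infty\frac{dt}{t\ell(t)}<\infty$, and equals $0$ otherwise.*

**(iii)** *Almost surely, $c\le\limsup_{t\to\infty}\xi(t)/\log\log t\le C$.*

*Proof.* To a pair $(t,s)$ as in (i), associate $r\le1$ and $R\ge4$ by
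$$t^dr^{d(k-1)}=s,\qquad R=t/r=t^{k/(k-1)}s^{-\kappa/2}.$$
Then $R^dr^{dk}=s$. Call $x$ a *witness* for $(t,s)$ if $\delta(x)<r$ and $|x|\delta(x)<t$. A witness exists exactly when $\xi(t)<s$.

(i) The centre of a ball as in $A^*(R,r)$ is a witness. Conversely, a witness with $2^{-j-1}r\le\delta(x)<2^{-j}r$ lies in $B_{2^{j+1}R}$. Therefore
$$A^*(R,r)\ \subset\ \{\xi(t)<s\}\ \subset\ \bigcup_{j\ge0}A_k(2^{j+1}R,2^{-j}r).\tag{4}$$
Lemma 4 and Harris's inequality give
$$\exp\Big(-Cs\sum_{j\ge0}2^{-jd(k-1)}\Big)\le\mathbf P(\xi(t)\ge s)\le e^{-cs}.$$
The series converges because $k\ge2$. Positivity of $\rho$ follows by letting $s\downarrow0$ and using monotonicity.

(ii) Since $\rho$ is nonincreasing,
$$2^{-d}\xi(2^{n+1})\le\xi(t)\le2^d\xi(2^n)\qquad\text{for }2^n\le t\le2^{n+1}.\tag{5}$$
On these intervals $\ell(t)\sim\ell(2^n)$ uniformly. So the integral converges if and only if $\sum_n1/\ell(2^n)$ does.

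Suppose the sum converges. By (i), $\sum_n\mathbf P(\ell(2^n)\xi(2^n)<M)<\infty$ for every $M$. Borel–Cantelli and (5) give $\ell(t)\xi(t)\to\infty$.

Suppose it diverges. Fix $\varepsilon\in(0,1)$, and let $r_n,R_n$ correspond to $(t,s)=(2^n,\varepsilon/\ell(2^n))$. Then $R_{n+1}/R_n\to2^{k/(k-1)}>2$. For large $n$, the events $A^*(R_n,r_n)$ thus depend on disjoint annuli and are independent. By Lemma 4 their probabilities have infinite sum. By Borel–Cantelli and (4), $\ell(2^n)\xi(2^n)<\varepsilon$ infinitely often.

(iii) By (i), $\mathbf P(\xi(2^n)\ge C\log n)\le n^{-2}$ for a suitable $C$ and all large $n$. With Borel–Cantelli and (5), this gives the upper bound.

For the lower bound, take $t_n=e^{n^2}$ and $s_n=c\log n$. By (i), we can choose $c$ so that $\mathbf P(\xi(t_n)\ge s_n)\ge1/n$ for large $n$. Let $r_n,R_n$ correspond to $(t_n,s_n)$. Let $G_n$ be the event that no witness for $(t_n,s_n)$ lies in the annulus
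$$R_n/n\le|x|\le nR_n.$$
Then $\mathbf P(G_n)\ge1/n$, and $G_n$ depends only on the points within distance $1$ of that annulus. For large $n$ we have $R_{n+1}/R_n\ge e^n$, so these neighbourhoods are disjoint and the $G_n$ are independent. Hence $G_n$ occurs infinitely often.

It remains to exclude witnesses outside the annulus. One with $|x|<R_n/n$ forces the event $A_k(R_n/n,r_n)$. One with $|x|>nR_n$ has $\delta(x)<r_n/n$, and so forces $\xi(t_n)<s_nn^{-d(k-1)}$. By Lemma 4 and (i), each of these events has probability at most $Cs_nn^{-d}$, which is summable. Thus $\xi(t_n)\ge s_n=\frac c2\log\log t_n$ infinitely often. ∎

Part (iii), together with part (ii) for $\ell(t)=2+\log^2t$, shows that almost surely
$$\rho(t)=t^{-1/(k-1)+o(1)}\qquad(t\to\infty).\tag{6}$$

## 4. The nonsingular part of the potential

**Lemma 6.** *Let $V$ be admissible. Almost surely, for every $\eta>0$ and all large $R$,*
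$$\sup_{B_R\setminus\mathcal P}|V-U_1|\le R^\eta,\qquad\sup_{x\in B_R}\omega(B(x,1))\le R^\eta.$$

*Proof.* Both fields are stationary. It suffices to bound the suprema for $R=1$ by random variables with all moments finite. Indeed, a union bound over unit balls and Markov's inequality then show that either supremum over $B_{2^{n+1}}$ exceeds $2^{n\eta}$ with probability $O(2^{n(d-p\eta)})$. This is summable for $p>d/\eta$, and Borel–Cantelli applies.

For the second field, $\omega(B_2)$ is such a bound. For the first, note that $\big||V|-U_1\big|\le|V-U_1|$. So we need only treat $V^K$ and $\overline V$.

Let $K$ be attenuated. By (K2), the function $D(x)=K(x)-|x|^{-2}\mathbf 1_{\{|x|<1\}}$ is bounded on $\{x\ne0\}$. It equals $K$ outside $B_1$. By (K1), there is therefore a bounded integrable $G\ge0$ with $|D(x-y)|\le G(y)$ for all $x\in B_1$ and $y\neq x$. Thus
$$\sup_{B_1\setminus\mathcal P}|V^K-U_1|\le\int G\,d\omega,\qquad \mathbf E\,e^{\int G\,d\omega}=e^{\int(e^G-1)dy}<\infty.$$

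Now let $d=3$. Write $|x|^{-2}=K(x)+J(x)$, where $K(x)=\chi(|x|)|x|^{-2}$ is attenuated and integrable. Then $J$ is smooth, and $J$ and $\nabla J$ lie in $L^2\cap L^\infty$. We have
$$\overline V=V^K-\int K\,dy+H,\qquad H(x)=\int J(x-y)\,[\omega(dy)-dy].$$
For $g\in L^2\cap L^\infty$, the compensated integral $I(g)$ satisfies $\mathbf E\,e^{I(g)}=\exp\int(e^g-1-g)\,dy$. Applying this to $\pm g/(\|g\|_2+\|g\|_\infty)$ gives
$$\|I(g)\|_{L^p(\mathbf P)}\le C_p(\|g\|_2+\|g\|_\infty)\qquad(1\le p<\infty).$$
Hence $H(0)\in L^p$ and
$$\|H(x)-H(x')\|_{L^p}\le C_p(\|\nabla J\|_2+\|\nabla J\|_\infty)\,|x-x'|.$$
By Kolmogorov's criterion, $H$ has a continuous version for which $\sup_{B_1}|H|$ has all moments finite. ∎

## 5. The upper bound

Set
$$C_1=C_0+(k+2)\theta,\qquad L=4\sqrt d\,(C_1+1),\qquad R_t=\frac{Lt}{\rho(Lt)}.$$
By (6), $R_t=t^{k/(k-1)+o(1)}$ almost surely.

**Proposition 7.** *Let $V$ be admissible, and put $\mathcal E_t=e^{\theta\int_0^t|V(W_s)|ds}$. Almost surely, for all large $t$ and all $x\in B_{R_t/4}\setminus\mathcal P$,*
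$$\mathbb E_x[\mathcal E_t;\,t<\tau_{R_t}]\le\Phi(x)\,e^{C_1t/\rho(Lt)^2},\qquad\mathbb E_x[\mathcal E_t;\,\tau_{R_t}\le t]\le\Phi(x).$$

*Proof.* Let $R\ge R_t$ and put $a=Lt/R$. Then $a\le\rho(Lt)\le1$ for large $t$. Throughout the proof, the threshold for "large $t$" does not depend on $R$ or $x$.

*Step 1: the hypothesis of Lemma 3 holds.* Otherwise some $z\in B_R$ has $\delta(z)<a$. Then $|z|\delta(z)<Lt$, so $\rho(Lt)\le\delta(z)<a$. This is a contradiction.

*Step 2: replacing $|V|$ by $U_a$.* Fix $\alpha,\eta$ with
$$\frac1{k+1}<\alpha<\alpha+\eta<\frac1k.$$
For large $t$ we have $Lt\le R_t^{1-\alpha-\eta}$, and therefore $a\le R^{-\alpha-\eta}$.

By Lemma 4, the probabilities of $A_{k+1}(2^{n+1},2^{-n\alpha})$ are summable in $n$. So almost surely, for large $R$, each ball $B(z,R^{-\alpha})$ with $z\in B_R$ contains at most $k+1$ points.

Split the sum defining $U_1$ at the distances $a$ and $R^{-\alpha}$, and apply Lemma 6. For large $t$ this gives, on $B_R\setminus\mathcal P$,
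$$|V|\le U_a+(k+1)a^{-2}+R^{2\alpha+\eta}+R^\eta\le U_a+(k+2)a^{-2}.$$
Thus the conclusion of Lemma 3 holds with $|V|$ in place of $U_a$ and $C_1$ in place of $C_0$. Taking $R=R_t$ and $w=0$ proves the first bound.

*Step 3: paths that travel far.* Take $\sigma=\tau_{R/2}$. Since $|x|<R/4$, we have $|W_\sigma-x|\ge R/4$. So one of the $2d$ signed coordinate unit vectors $w$ satisfies
$$\frac{w\cdot(W_\sigma-x)}a\ge\frac R{4\sqrt d\,a}=(C_1+1)\frac t{a^2}.$$
Summing the estimate from Step 2 over these $w$ yields
$$\mathbb E_x[\mathcal E_t;\ \tau_{R/2}\le t<\tau_R]\le2d\,\Phi(x)\,e^{-t/a^2}.$$
Now take $R=2^nR_t$, so that $a\le2^{-n}$, and sum over $n\ge1$. The second bound follows, because $2d\sum_{n\ge1}e^{-4^nt}\le1$ for large $t$. ∎

## 6. The lower bound

**Proposition 8.** *Almost surely, $\log Z_{U_1}(t)\ge ct/\rho(ct)^2$ for all large $t$.*

*Proof.* Choose $\mu>0$ such that $h'=h+\mu^2/2<(k+1)\theta$. Then choose $N$ large and $\lambda>0$ small so that
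$$\frac{(k+1)\theta}{(1+|x|)^2}\ge\frac{h'}{|x|^2}+\lambda\qquad\text{on }\Omega=\{N<|x|<Ne^{\pi/\mu}\}.$$
Let $\psi$ be the positive multiple of $|x|^{-\beta}\sin(\mu\log(|x|/N))$ whose maximum on $\Omega$ is $1$. It is positive on $\Omega$ and vanishes on $\partial\Omega$. The identity $\Delta|x|^\zeta=\zeta(\zeta+2\beta)|x|^{\zeta-2}$, with $\zeta=-\beta+i\mu$, shows that
$$\tfrac12\Delta\psi+h'|x|^{-2}\psi=0.$$
By Itô's formula, $\psi(W_T)\exp(\int_0^Th'|W_s|^{-2}ds)$, stopped on leaving $\Omega$, is a martingale in $T$. Hence, for $x\in\Omega$ and $T\ge0$,
$$\mathbb E_x\Big[\exp\int_0^T\frac{(k+1)\theta\,ds}{(1+|W_s|)^2};\ W_{[0,T]}\subset\Omega\Big]\ge e^{\lambda T}\psi(x).\tag{7}$$

Put $\varepsilon=\sqrt{\lambda/32}$. By the definition of $\rho$, there is a point $z$ such that $r=\delta(z)$ satisfies $r\le2\rho(\varepsilon t)$ and $|z|<\varepsilon t/r$. By (6), $r\to0$ as $t\to\infty$. The closed ball of radius $r$ about $z$ contains at least $k+1$ Poisson points. So for large $t$ and $x\in\Omega$,
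$$U_1(z+rx)\ge\frac{k+1}{r^2(1+|x|)^2},\qquad|z+rx|\le\frac{2\varepsilon t}r.$$

Discard the nonnegative potential during $[0,t/2]$ and apply the Markov property at time $t/2$. Brownian scaling and (7) with $T=t/(2r^2)$ give
$$Z_{U_1}(t)\ge e^{\lambda t/(2r^2)}\,r^d\int_\Omega p_{t/2}(z+rx)\psi(x)\,dx\ge c\Big(\frac t{r^2}\Big)^{-d/2}\exp\Big\{\Big(\frac\lambda2-4\varepsilon^2\Big)\frac t{r^2}\Big\}.$$
Since $\lambda/2-4\varepsilon^2=3\lambda/8$ and $t/r^2\to\infty$, for large $t$ we obtain
$$\log Z_{U_1}(t)\ge\frac{\lambda t}{4r^2}\ge\frac{\lambda t}{16\,\rho(\varepsilon t)^2}.$$
As $\rho$ is nonincreasing, the claim holds with $c=\min\{\varepsilon,\lambda/16\}$. ∎

## 7. Proofs of the theorems

### Proof of Theorem 2

(i) This follows from Proposition 7, because $v(t,x)$ is nondecreasing in $t$ and $R_t\to\infty$.

(ii) Let $Z_V^\circ(t)$ be the expectation defining $Z_V(t)$, restricted to $\{t<\tau_{R_t}\}$. Almost surely $\Phi(0)<\infty$, and $R_t\le t^3$ for large $t$. Proposition 7 and Lemma 6 give, for each $\eta>0$ and all large $t$,
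$$0\le Z_V(t)-Z_V^\circ(t)\le\Phi(0),\qquad|\log Z_V^\circ(t)-\log Z_{U_1}^\circ(t)|\le\theta t^{1+3\eta}.\tag{8}$$
The first estimate applies in particular to $U_1$. By Proposition 8 and (6),
$$\log Z_{U_1}(t)\ge t^{\gamma-o(1)},\qquad\text{where }\gamma>1.\tag{9}$$
Taking $3\eta<\gamma-1$, we see from (8) and (9) that $Z_{U_1}^\circ(t)$ and $Z_V^\circ(t)$ both tend to infinity. Hence $\log Z-\log Z^\circ\to0$ for both potentials. Since $\eta$ is arbitrarily small, (8) proves (ii).

(iii) By (ii) and (9),
$$\log Z_V(t)\sim\log Z_{U_1}(t).\tag{10}$$
The lower bound now follows from Proposition 8, after decreasing $c$. Proposition 7 gives
$$Z_V(t)\le\Phi(0)\big(1+e^{C_1t/\rho(Lt)^2}\big).$$
This yields the upper bound for large $t$, with $C=\max\{2C_1,L\}$. ∎

### Proof of Theorem 1

(a) Apply Theorem 2(i). The function $\Phi$ is locally integrable because $\mathcal P$ is locally finite and $\beta<d$.

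(b) By (a), the expectation defining $u$ converges absolutely and $|u|\le\|u_0\|_\infty v$ for $t>0$. This gives the first assertions.

Start $W$ at $x\notin\mathcal P$. The path avoids $\mathcal P$, so Lemma 6 shows that $V(W_s)$ is bounded on $[0,t]$. For $q=\theta V$ and for $q=\theta|V|$ we therefore have
$$e^{\int_0^tq(W_r)dr}=1+\int_0^tq(W_s)\,e^{\int_s^tq(W_r)dr}\,ds.\tag{11}$$
With $q=\theta|V|$, Tonelli's theorem and the Markov property give
$$\theta\int_0^t\!\!\int p_s(x-y)|V(y)|\,v(t-s,y)\,dy\,ds=v(t,x)-1<\infty.$$
So the integral in (1) converges absolutely. Now take $q=\theta V$, multiply (11) by $u_0(W_t)$ and take expectations. The last display justifies Fubini's theorem, and the Markov property gives (1).

(c)–(e) By Theorem 2(iii) and (3), almost surely for all large $t$,
$$c^\gamma\,\xi(ct)^{-\kappa}\le Y(t)\le C^\gamma\,\xi(Ct)^{-\kappa}.$$
By Proposition 5(i), $\xi(t)$ is tight in $(0,\infty)$ as $t\to\infty$, which gives (c). Proposition 5(ii) gives (d), since $\ell(ct)\sim\ell(t)\sim\ell(Ct)$. In the same way, Proposition 5(iii) gives (e).

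(f) Apply (10) to $V$ and to $V'$. ∎
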